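\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CZhat{\widehat{\mathcal{C}}_\Z}
\def\CZ{\mathcal{C}_\Z}
\def\cC{\mathcal{C}}
\def\cX{\mathcal{X}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\d{\partial}
\def\s{\mathfrak{s}}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\CFL}{CFL}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}

\title[Homology concordance and taut foliations]{On homology concordance in a fixed homology sphere and taut foliations}
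\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CZhat$ denote the homology concordance group of knots in homology spheres that bound homology balls, and $\CZ$ the subgroup of knots in $S^3$. Zhou constructed special boundaries of contractible manifolds, each containing knots that generate a $\Z^\infty$-summand of $\CZhat/\CZ$. We show that if $Y$ is \emph{any} homology sphere that bounds a homology ball and carries a taut foliation, then the knots in $Y$ generate an infinitely generated subgroup of $\CZhat/\CZ$ and have unbounded PL genus. Under a grading hypothesis, satisfied by Seifert fibered spaces, this subgroup contains $\Z^\infty$. We also extend Zhou's summand to $-1$-surgery on any knot with $\tau=g\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Homology spheres, balls and cobordisms will be smooth and integral. Consider pairs $(Y,K)$, where $K$ is a knot in a homology sphere $Y$ bounding a homology ball, and identify two pairs when the knots cobound a smooth annulus in a homology cobordism. Connected sum makes the set of classes into a group $\CZhat$, in which the knots in $S^3$ form a subgroup $\CZ$. The \emph{PL genus} of $(Y,K)$ is the least genus of a PL surface bounded by $K$ in a homology ball bounded by $Y$. It is zero exactly when $(Y,K)$ vanishes in $\CZhat/\CZ$. We write $\cC(Y)$ for the subgroup of $\CZhat/\CZ$ generated by the knots in $Y$.

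After Akbulut's solution of Zeeman's conjecture \cite{Akbulut}, Levine \cite{Levine} showed that $\CZhat/\CZ\neq0$. Hom-Levine-Lidman \cite{HLL} showed that this group is infinitely generated, Zhou \cite{ZhouRank} that it contains $\Z^\infty$, and Dai-Hom-Stoffregen-Truong \cite{DHST} that it has a $\Z^\infty$-summand. Hom-Stoffregen-Zhou \cite{HSZ} found pairs of arbitrarily large PL genus. In these infinite families the manifold changes along with the knot. The closest result to ours is due to Zhou \cite{Zhou}. He considers a sequence $Y_n$ of boundaries of Mazur manifolds and proves that, for even $n$, the group $\cC(Y_n)$ contains a $\Z^\infty$-summand of $\CZhat/\CZ$.

These results rest on computations in specially chosen manifolds. Here the manifold is given in advance, and we do not need to know its Floer homology.

\begin{theorem}\label{thm:main}
Let $Y$ be a homology sphere bounding a homology ball. Suppose that $Y$, or a connected summand of $Y$, has a cooriented taut foliation, and call this summand $M$. Then there are knots $K_1,K_2,\dots$ in $Y$ with the following properties.
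\begin{enumerate}
\item The PL genus of $(Y,K_a)$ tends to infinity with $a$.
\item No $K_a$ lies in the subgroup of $\CZhat/\CZ$ generated by $K_1,\dots,K_{a-1}$. In particular, $\cC(Y)$ is infinitely generated.
\item If $\HF^-(M)$ vanishes in all degrees above $d(M)$, then the $K_a$ are linearly independent in $\CZhat/\CZ$.
\end{enumerate}
\end{theorem}

If the L-space conjecture \cite{BGW,Juhasz} holds, then (1) and (2) apply whenever $\HF_{\mathrm{red}}(Y)\neq0$. Conjecturally, this leaves out only $S^3$ and connected sums of Poincar\'e spheres. Among Seifert fibered spaces the conclusion is unconditional and has no exceptions other than $S^3$.

\begin{corollary}\label{cor:seifert}
Every Seifert fibered homology sphere $Y\neq S^3$ that bounds a homology ball contains knots of unbounded PL genus that generate a $\Z^\infty$-subgroup of $\CZhat/\CZ$.
\end{corollary}

For instance, this applies to $\Sigma(2,3,13)$, $\Sigma(2,5,7)$ and $\Sigma(3,4,5)$, which bound contractible manifolds.

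Theorem \ref{thm:main} is deduced from the next two statements. Let $\F=\Z/2$, and for an integer $\delta\geq1$ let
\[
R_\delta=\F[V,UV^{-\delta}]\supset\F[U,V].
\]
Consider the following condition on a homology sphere $M$.
\begin{enumerate}
\item[$(*)$] $M$ bounds a manifold $X$, obtained from $B^4$ by attaching two-handles, such that $b_2^+(X)>0$ and $F_{X,\s}(1)\in\HF^-(M)$ is nonzero for some spin$^c$ structure $\s$.
\end{enumerate}

\begin{theorem}\label{thm:rigid}
If $M$ satisfies $(*)$, then there is a nonzero $U$-torsion class $r\in\HF^-(M)$ with the following property. For every $\delta\geq1$ there is a knot $K\subset M$ such that every local map from $\CFK(M,K)\otimes R_\delta$ to itself of bidegree $(0,-2\delta)$ fixes $r$ after setting $V=1$.
\end{theorem}

\begin{proposition}\label{prop:taut}
A homology sphere with a cooriented taut foliation satisfies $(*)$.
\end{proposition}

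The proposition is a small refinement of an argument of Ozsv\'ath-Szab\'o \cite{OSgenus}, and it is our only use of the foliation. The theorem obstructs PL surfaces because a map that factors through a knot in $S^3$ kills every torsion class, an observation also used in \cite{HSZ}.

We build $K$ one handle of $X$ at a time, by banding on two oppositely oriented cables of the meridian of the attaching circle. These cables push the $A$-part of the surgery mapping cone into very low gradings. As a result, a self-map of the knot complex induces self-maps of the knot complex in the previous manifold. Their linking number with the attaching circle forces one of these induced maps to be local. Cables of meridians were introduced into this subject in \cite{ZhouCone,HSZ,Zhou}, following the dual knot formula of Hedden-Levine \cite{HL}.

\subsection{Summands}
For a knot $J\subset S^3$, let $\mu_{m,1}\subset S^3_{-1}(J)$ be the $(m,1)$-cable of the meridian of $J$.

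\begin{theorem}\label{thm:summand}
Let $J,J'\subset S^3$ be knots such that $\tau(J')=g(J')\geq2$ and $\CFK^\infty(J)\simeq\CFK^\infty(J')\oplus A$ with $H_*(A)=0$. Suppose that $Y$ bounds a homology ball and has $S^3_{-1}(J)$ as a connected summand. Then, for a suitable infinite set of integers $m$, the pairs $(Y,\mu_{m,1})$ generate a $\Z^\infty$-summand of $\CZhat/\CZ$.
\end{theorem}

One may take $J=J'$ to be any strongly quasipositive knot of genus at least two. The case $J'=T_{2,4k+1}$ is \cite[Theorem 1.2]{Zhou}, where all $m>1$ are allowed. By Hales's computation \cite[Theorem 1.3]{Zhou}, Theorem \ref{thm:summand} applies to $Y_n$ for every $n\geq2$, odd or even.

\begin{remark}
The statement one would most like is that $\cC(Y)$ contains a $\Z^\infty$-summand for every $Y\neq S^3$. We do not prove this. We cannot derive $(*)$ from $\HF_{\mathrm{red}}\neq0$ alone, and our method says nothing about L-spaces. Without the hypothesis in Theorem \ref{thm:main}(3), we cannot exclude that the $K_a$ have finite order. We obtain a summand only in Theorem \ref{thm:summand}.
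\end{remark}

\subsection*{Organization}
Section \ref{sec:one} treats a single two-handle. Section \ref{sec:all} iterates this step and proves all the statements above except Theorem \ref{thm:summand}, which is proved in Section \ref{sec:cables}.

\section{Knot Floer homology of knots twisted about a surgery curve}\label{sec:one}

\subsection{Preliminaries on local maps}
We normalize $\HF^-(S^3)=\F[U]$ to have its generator in degree $0$. For a knot in a homology sphere, $\CFK(Y,K)$ is a finitely generated free complex over $\F[U,V]$. It is bigraded by $(\gr_U,\gr_V)$, with $U$ and $V$ in bidegrees $(-2,0)$ and $(0,-2)$. Setting $V=1$ gives $\CF^-(Y)$. For a complex $C$, let $\bar C$ be the result of setting $U=V=1$. For knot complexes $H_*(\bar C)\cong\F$, and a homogeneous chain map is \emph{local} if it induces an isomorphism on this group. Two complexes are \emph{locally equivalent} if there are local maps of bidegree $(0,0)$ in both directions.

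Connected sums and inverses correspond to tensor products and duals. A genus $g$ knot cobordism in a homology cobordism induces local maps of bidegree $(0,-2g)$ in both directions \cite{ZemkeGr}; see \cite[Theorem 2.1]{HSZ}. If $K\subset M$, then $\CFK(M\#M',K)$ is locally equivalent to a shift of $\CFK(M,K)$, because $\CF^-(M')$ splits off a copy of $\F[U]$.

Until the end of the proof of Theorem \ref{thm:rigid}, we fix $\delta$ and tensor all complexes with $R=R_\delta$. Put $t_0=1/(\delta+1)\leq1/2$, and for $0\leq t\leq t_0$ put
\[
\gr_t=(1-t)\gr_U+t\gr_V.
\]
Every monomial of $R$ has $\gr_t\leq0$. Given a homogeneous basis of $C$ and $z\in\bar C$, let $|z|_t$ be the least value of $\gr_t$ on a basis element appearing in $z$, with $|0|_t=\infty$. A homogeneous map $f$ then satisfies
\[
|f(z)|_t\geq|z|_t+\gr_t(f).
\]
As in \cite{OSS}, let $\Upsilon_t(C)$ be the maximum of $|z|_t$ over cycles $z$ generating $H_*(\bar C)$. For a local map $f\colon C\to C'$ we have
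\begin{equation}\label{eq:upsilon}
\Upsilon_t(C')\geq\Upsilon_t(C)+\gr_t(f).
\end{equation}

\subsection{Preliminaries on the mapping cone formula}
Let $J\cup K$ be an oriented link in a homology sphere $Y'$, and put $\ell=-\lk(J,K)$. Let $\epsilon=\pm1$ and $Y=Y'_\epsilon(J)$. The link Floer complex $\CFL(Y',J\cup K)$ is free over $\F[U_J,V_J,U,V]$. It has a Maslov grading $\gr_{\mathbf w}$ and Alexander gradings $a_J,a_K$. For $s\in\Z$, let $A_s$ be the part with $a_J=s-\ell/2$. We regard it as a complex over $\F[U,V]$, bigraded by
\[
\gr_U=\gr_{\mathbf w},\qquad \gr_V=\gr_{\mathbf w}-2a_K-\ell,
\]
and we replace it by a finitely generated free model. Multiplication by $V_J$ is a local map $A_s\to A_{s+1}$ of bidegree $(0,0)$. Multiplication by $U_J$ is a local map $A_{s+1}\to A_s$ of bidegree $(-2,-2)$. Hence
\begin{equation}\label{eq:lipschitz}
0\leq\Upsilon_t(A_{s+1})-\Upsilon_t(A_s)\leq2 .
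\end{equation}
Let $B=\CFK(Y',K)$, and set
\[
\gamma(s)=\frac{\epsilon(2s-\epsilon)^2-2-3\epsilon}{4}.
\]

We use the surgery formula of Ozsv\'ath-Szab\'o \cite{OSinteger} and Manolescu-Ozsv\'ath \cite{MO} with the component $K$ left unfilled. This version, with its gradings, is proved by Zemke \cite[Corollary 9.2 and Section 10]{ZemkeSurgery}. For the cobordism maps, see \cite[Theorem 1.1]{OSinteger}, \cite[Section 14]{MO} and, in Zemke's framework, \cite[Section 4]{Zhang}. We state the formula after the usual truncation.

\begin{theorem}\label{thm:cone}
For all large $b$, the complex $\CFK(Y,K)$ is homotopy equivalent to the mapping cone $\cX^b$ of
\[
\bigoplus_{|s|\leq b}A_s\xrightarrow{\ v+h\ }\bigoplus_s B_s .
\]
On the right, $-b<s\leq b$ if $\epsilon=1$, and $-b-1\leq s\leq b$ if $\epsilon=-1$. Each $B_s$ is a copy of $B$, and the maps $v\colon A_s\to B_s$ and $h\colon A_s\to B_{s+\epsilon}$ are local. The bigrading of $B_s$ is shifted by $(\gamma(s),\gamma(s-\ell))$, and that of $A_s$ by this amount plus $(1,1)$.

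Setting $V=1$ gives the mapping cone of $J$. The inclusion $\iota_s\colon B\to\cX^b$ of $B_s$ then induces the map $\HF^-(Y')\to\HF^-(Y)$ of the two-handle cobordism, in the spin$^c$ structure whose first Chern class is $2s-\epsilon$ on the generator of $H_2$.
\end{theorem}

Thus $\iota_s$ changes $\gr_t$ by
\begin{equation}\label{eq:q}
q_t(s)=\epsilon\Big(s-\frac\epsilon2-t\ell\Big)^2+\epsilon t(1-t)\ell^2-\frac{2+3\epsilon}4 .
\end{equation}

\subsection{Computation}
Fix a link $J\cup K'\subset Y'$ of linking number zero, and an integer $\ell>0$. For $p>0$, let $T$ be the positive torus link $T_{2,2p}$. Let $T'$ be $T_{2,2(p+\ell)}$ with the orientation of one component reversed. Taking the connected sum of $J$ with one component of $T$ and one of $T'$ gives a link
\[
\mathbb L=J\cup K'\cup P\cup P'.
\]
The knots $P$ and $P'$ bound disjoint disks in $Y'$ that miss $K'$. Join $P$ and $P'$ to $K'$ by two oriented bands that miss $J$ and the interiors of these disks, and call the resulting knot $K$.

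Then $\lk(J,K)=-\ell$, and $K$ is isotopic to $K'$ in $Y'$. We use an isotopy fixing the basepoints to identify $B$ with $\CFK(Y',K')$. This identification is the identity on $\HF^-(Y')$. In particular, $B$ does not depend on $p$.

Below, $c$ denotes a constant that may change from line to line but never depends on $p$, $s$ or $t$.

\begin{lemma}\label{le:low}
Multiplication by $V^2$ on $A_s$ is homotopic to a composition $A_s\to G_s\to A_s$ of homogeneous chain maps with bidegrees bounded by $c$, where $G_s$ is a free complex whose nonzero homogeneous elements satisfy
\[
\gr_t\leq 2t(s-p)+c\qquad(0\leq t\leq t_0).
\]
\end{lemma}

\begin{proof}
Assign the variables $U,V$ to all three of $K',P,P'$, and let $a_K$ be the sum of their Alexander gradings. Define $G_s\subset\CFL(Y',\mathbb L)$ and its bigrading by the same formulas as for $A_s$.

The two bands give a cobordism from $J\cup K$ to $\mathbb L$. Followed by its reverse, it is the product cobordism with two tubes attached to $K\times[0,1]$. Decorate this surface so that the tubes lie in the $\mathbf z$-region, and isotope the dividing set so that it meets each component of $\mathbb L$ twice. Each tube multiplies the cobordism map by $V$; see \cite[Lemma 3.1]{JMZ} and the discussion after it, and compare \cite{AE}. By the grading formulas of \cite{ZemkeGr}, the maps of the two halves preserve $a_J$, and they shift the other gradings by amounts independent of $p$. This gives the factorization.

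The links $T$ and $T'$ are alternating, with signatures $1-2p$ and $1$. By \cite[Theorem 1.3]{OSlinks}, the quantity $\gr_{\mathbf w}-a_J-a_K$ equals $-p$ on the generators of a reduced model for $T$, and $0$ on those for $T'$. The total Alexander grading is at most $p$ for $T$, and at most $1$ for $T'$, which bounds an annulus. So $\gr_{\mathbf w}\leq1$ in both cases. By the connected sum formula \cite{OSlinks,ZemkeSum}, the complex $\CFL(Y',\mathbb L)$ has a model whose generators satisfy
\[
\gr_{\mathbf w}\leq c,\qquad \gr_{\mathbf w}-a_J-a_K\leq-p+c .
\]
Multiplication by $U_J$ or $V_J$ preserves both inequalities. A basis element of $G_s$ therefore has $\gr_U\leq c$ and
\[
\gr_U+\gr_V=2(\gr_{\mathbf w}-a_J-a_K)+2s-2\ell\leq2(s-p)+c .
\]
The lemma follows, since $\gr_t=(1-2t)\gr_U+t(\gr_U+\gr_V)$ and monomials of $R$ do not raise $\gr_t$.
\end{proof}

Now fix integers $k\geq\delta$, $N$ and $x$ such that
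\begin{equation}\label{eq:hyp}
x\geq0\ \text{ if }\epsilon=-1,\qquad x\geq2\ \text{ if }\epsilon=1,\qquad \ell>(2x+1)(k+2).
\end{equation}
Let $b=\max\{g(J),x\}+1$. Put $I=\Z$ if $\epsilon=-1$, and $I=\{-b+1,\dots,b\}$ if $\epsilon=1$. Write $q=q_{t_0}$ and $C=\CFK(Y,K)$. Note that $q$ is bounded above on $I$.

\begin{proposition}\label{prop:step}
For all sufficiently large $p$ the following hold, the sums being finite.
\begin{enumerate}
\item[(a)] Let $\zeta\in H_*(C)$ be homogeneous with $\gr_{t_0}(\zeta)\geq-N$. Then there are homogeneous classes $\zeta_s\in H_*(B)$ such that $\zeta=\sum_{s\in I}\iota_s\zeta_s$ after setting $V=1$, and
\[
\gr_{t_0}(\zeta_s)\geq\gr_{t_0}(\zeta)-q(s)-2 .
\]
\item[(b)] Let $e\colon C\to C$ be a local map of bidegree $(0,-2k)$. Then there are homogeneous chain maps $\phi_s\colon B\to B$ such that $e\iota_x=\sum_{s\in I}\iota_s\phi_s$ on $\HF^-(Y')$, and
\[
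\gr_{t_0}(\phi_s)\geq q(x)-q(s)-k-2 .
\]
Moreover, $\phi_x$ is local and has bidegree $(0,-2(k+2))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $C$ with $\cX=\cX^{b'}$ for some large $b'\geq b$. If $\epsilon=-1$, let $\cX'=\cX$ and let $\pi$ be the identity. If $\epsilon=1$, let $\pi$ be the projection onto the quotient complex $\cX'=\cX^b$. Since $b>g(J)$, the map $\pi$ is a quasi-isomorphism after setting $V=1$.

From now on $A_s$ and $B_s$ carry their shifted gradings. On the range of $s$ occurring in $\cX'$, the function $2ts+q_t(s)$ has an upper bound independent of $p$. So for these $s$ the bound in Lemma \ref{le:low} becomes $\gr_t\leq-2tp+c$. Since a cycle generating $H_*(\bar A_s)$ has nonzero image in $\bar G_s$, it follows that
\begin{equation}\label{eq:Alow}
\Upsilon_t(A_s)\leq-2tp+c .
\end{equation}

Let $f\colon E\to\cX'$ be a homogeneous chain map that sends a basis of a free complex $E$ to elements with $\gr_{t_0}\geq-c$. Its components $E\to A_s$ are chain maps. For large $p$ their compositions with $A_s\to G_s$ vanish for grading reasons, so they become null-homotopic after multiplication by $V^2$. These null-homotopies show that $V^2f$ is homotopic to a map into $\bigoplus_sB_s$. Taking $E=R$ proves (a), because $\gr_{t_0}(V)\geq-1$. Taking $E=B$ and putting $\Phi=V^2\pi e$, we obtain homogeneous maps $\phi_s$ and $H$ with
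\begin{equation}\label{eq:lift}
\Phi\iota_x=\sum_s\iota_s\phi_s+\d H+H\d .
\end{equation}
This proves (b), except for the locality of $\phi_x$. For that we use
\[
t_1=\frac1{2\ell},\qquad t_2=\frac{2x+1}{2\ell}.
\]
By \eqref{eq:hyp}, both are at most $t_0$, and $\gr_t(\Phi)=-2t(k+2)>-1$ for $t\leq t_2$.

\emph{The case $\epsilon=-1$.} Every $\iota_s$ is local, so by \eqref{eq:lift} some $\phi_s$ is local. If $s\neq x$, then \eqref{eq:q} gives
\[
\gr_{t_2}(\phi_s)=(s-x)^2+\gr_{t_2}(\Phi)>0 .
\]
By \eqref{eq:upsilon}, such a self-map of $B$ is not local. Hence $\phi_x$ is local.

\emph{The case $\epsilon=1$.} We compare neighboring maximizers of $\Upsilon_t$, in the spirit of the secondary invariants of Kim-Livingston \cite{KL}. By \eqref{eq:lipschitz} and \eqref{eq:q}, the shifted gradings satisfy
\[
2s-2t\ell\leq\Upsilon_t(A_{s+1})-\Upsilon_t(A_s)\leq2s+2-2t\ell .
\]
Since $x\geq2$, it follows that
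\begin{align}
\Upsilon_{t_1}(A_s)&\geq\Upsilon_{t_1}(A_{x-1})+1&&\text{for }s\geq x,\label{eq:right}\\
\Upsilon_{t_2}(A_s)&\geq\Upsilon_{t_2}(A_x)+1&&\text{for }s<x.\label{eq:left}
\end{align}
Choose cycles $u_s\in\bar A_s$ generating homology, which realize $\Upsilon_{t_1}$ when $s\geq x$ and $\Upsilon_{t_2}$ when $s<x$. Fix a cycle $\beta$ generating $H_*(\bar B)$. As $v$ and $h$ are local, we can add elements of $\bigoplus_s\bar B_s$ to $\sum_{s\geq x}u_s$ and to $\sum_{s<x}u_s$ to obtain chains $z^+,z^-\in\bar\cX$ with
\[
\d z^+=\d z^-=\iota_x\beta .
\]
Their sum is a cycle generating $H_*(\bar\cX)$. Put $y^\pm=\Phi z^\pm+H\beta$. By \eqref{eq:lift},
\[
\d y^\pm=\sum_s\iota_s\phi_s\beta .
\]
So the component $y^\pm_s$ of $y^\pm$ in $\bar A_s$ is a cycle. Identify all the groups $H_*(\bar A_s)$ and $H_*(\bar B)$ with $\F$. The $B_x$-component of the last equation, and the fact that $y^++y^-$ generates $H_*(\bar\cX')$, give
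\begin{equation}\label{eq:two}
[\phi_x\beta]=[y^+_x]+[y^+_{x-1}],\qquad [y^+_x]+[y^-_x]=1 .
\end{equation}

Since $q_t\geq-5/4$, every element of $\bigoplus_s\bar B_s$ has $|\cdot|_t\geq-c$. Also $|H\beta|_t\geq-c$. By \eqref{eq:Alow}, the right sides of \eqref{eq:right} and \eqref{eq:left} tend to $-\infty$ as $p$ grows. For large $p$ we therefore have
\[
|y^+|_{t_1}>\Upsilon_{t_1}(A_{x-1}),\qquad |y^-|_{t_2}>\Upsilon_{t_2}(A_x),
\]
where we used $\gr_t(\Phi)>-1$. Hence $[y^+_{x-1}]=0$ and $[y^-_x]=0$. Now \eqref{eq:two} gives $[\phi_x\beta]=1$, so $\phi_x$ is local.
\end{proof}

\section{Knots in the boundary of a two-handlebody}\label{sec:all}

\subsection{Choosing the handles}
Let $M=\d X$ satisfy $(*)$. Blowing up twice preserves $(*)$, so we may assume that the unimodular lattice $\Lambda=H_2(X)$ is odd, indefinite and of rank $n\geq3$. Let $\cB\subset\Lambda$ consist of the duals of the classes $c_1(\s)$ with $F_{X,\s}(1)\neq0$.

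Since $b_2^+(X)>0$, all the invariants $F_{X,\s}(1)$ are $U$-torsion \cite[Lemma 8.2]{OStriangles}. For each $j$, all but finitely many of them lie in $U^j\HF^-(M)$ \cite[Theorem 3.3]{OStriangles}, and for large $j$ this submodule is torsion-free. So $\cB$ is finite.

\begin{lemma}\label{le:basis}
There is an orthogonal basis $S_1,\dots,S_n$ of $\Lambda$, with $S_i^2=\epsilon_i=\pm1$, such that $|S_i\cdot\xi|\geq3$ for all $i$ whenever $\xi$ is an element of $\cB$ or a difference of two distinct elements of $\cB$.
\end{lemma}

\begin{proof}
There are finitely many such $\xi$. They are nonzero, because characteristic vectors of an odd lattice are nonzero. Start with any diagonalizing basis $S_i$. The null cone is an irreducible quadric in which rational points are Zariski dense. So there is $u\in\Lambda$ with $u^2=0$ that pairs nontrivially with every $S_i$ and every $\xi$. Choose $w\in2\Lambda$ with $w\cdot u=0$ and $w^2\neq0$. For $j\in\Z$, the Eichler transformation
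\[
E_j(a)=a+j(a\cdot u)w-j(a\cdot w)u-\tfrac12j^2w^2(a\cdot u)u
\]
is an isometry of $\Lambda$. The number $E_j(S_i)\cdot\xi$ is a quadratic polynomial in $j$ with nonzero leading coefficient. So the basis $E_j(S_i)$ works for large $j$.
\end{proof}

After handle slides, $X$ is the trace of an algebraically split link $L_1\cup\dots\cup L_n$ with framings $\epsilon_i$, whose handles represent the $S_i$. Let $M_i$ be the homology sphere obtained by surgery on the first $i$ components, so $M_0=S^3$ and $M_n=M$.

For $y\in\Z^i$ put $\hat y_j=y_j-\epsilon_j/2$. Let $r_y\in\HF^-(M_i)$ be the relative invariant of the first $i$ handles in the spin$^c$ structure with $\langle c_1,S_j\rangle=2\hat y_j$. We regard $\cB$ as a subset of $\Z^n$ in this way. Choose $x\in\cB$ maximizing $\sum_{\epsilon_i=-1}\hat x_i^2$, and orient the $L_i$ so that every $\hat x_i$ is positive. By Lemma \ref{le:basis} we have $\hat x_i\geq3/2$, so each $x_i$ satisfies the first two conditions of \eqref{eq:hyp}. For $y\in\cB\setminus\{x\}$, maximality and Lemma \ref{le:basis} give
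\begin{equation}\label{eq:extreme}
\sum_{\epsilon_i=-1}\hat x_i(\hat x_i-\hat y_i)\geq\frac12\sum_{\epsilon_i=-1}(\hat x_i-\hat y_i)^2>0 .
\end{equation}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We take $r=r_x$. Given $\delta$, put $k_i=\delta+2(n-i)$. For a large integer $\kappa$, put
\[
\ell_i=\kappa\ \text{ if }\epsilon_i=1,\qquad \ell_i=2\kappa^2\hat x_i\ \text{ if }\epsilon_i=-1 .
\]
Let $q_i$ and $I_i$ be the function and the index set of Proposition \ref{prop:step} for the knot $L_i\subset M_{i-1}$ and the numbers $\epsilon_i,x_i,\ell_i$. For $y\in\Z^i$ let $Q_i(y)=\sum_{j\leq i}q_j(y_j)$. We also write $x$ for the truncations of $x$.

For $y\in\cB\setminus\{x\}$, formula \eqref{eq:q} gives
\[
Q_n(x)-Q_n(y)=4t_0\kappa^2\sum_{\epsilon_i=-1}\hat x_i(\hat x_i-\hat y_i)+O(\kappa).
\]
By \eqref{eq:extreme}, we can fix $\kappa$ so large that $\ell_i>(2x_i+1)(k_i+2)$ for all $i$ and
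\begin{equation}\label{eq:gap}
Q_n(y)<Q_n(x)-\delta-2n\qquad\text{for all }y\in\cB\setminus\{x\}.
\end{equation}
Set $N_n=0$, and successively choose integers
\[
N_{i-1}\geq\max\{N_i,\,k_i-Q_i(x)\}+\max_{s\in I_i}q_i(s)+2 .
\]
None of these choices involves the knots that we now construct.

Let $K^{0}\subset S^3$ be the unknot. Given $K^{i-1}\subset M_{i-1}$, isotope it so that it misses $L_i$ and has linking number zero with it. Apply Proposition \ref{prop:step} to $L_i\cup K^{i-1}$, with the numbers $\epsilon_i,x_i,\ell_i,k_i,N_i$, to obtain $K^i\subset M_i$. Let $C_i=\CFK(M_i,K^i)$ and
\[
\rho_i=\iota_{x_i}\cdots\iota_{x_1}(1)\in H_*(C_i).
\]
Then $\gr_{t_0}(\rho_i)=Q_i(x)$, and by the composition law $\rho_i$ becomes $r_x$ when $V=1$. We prove the following two statements by induction on $i$.
\begin{enumerate}
\item[(A$_i$)] If $\zeta\in H_*(C_i)$ is homogeneous and $\gr_{t_0}(\zeta)\geq-N_i$, then at $V=1$ it is an $\F[U]$-linear combination of classes $r_y$ with $Q_i(y)\geq\gr_{t_0}(\zeta)-2i$.
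\item[(B$_i$)] If $e\colon C_i\to C_i$ is local of bidegree $(0,-2k_i)$, then $e(r_x)+r_x$ is an $\F[U]$-linear combination of classes $r_y$ with $y\neq x$ and $Q_i(y)\geq Q_i(x)-\delta-2n$.
\end{enumerate}
For $i=0$ we have $C_0=R$. Its homogeneous elements have $\gr_{t_0}\leq0$, and $e$ is multiplication by $V^{k_0}$, so both statements hold.

For (A$_i$), apply Proposition \ref{prop:step}(a). Each $\zeta_s$ has $\gr_{t_0}\geq-N_{i-1}$, so (A$_{i-1}$) applies to it. Since $\iota_sr_y=r_{(y,s)}$ and $Q_i(y,s)=Q_{i-1}(y)+q_i(s)$, the statement follows.

For (B$_i$), Proposition \ref{prop:step}(b) shows that at $V=1$
\[
e(r_x)=\iota_{x_i}\phi_{x_i}(\rho_{i-1})+\sum_{s\neq x_i}\iota_s\phi_s(\rho_{i-1}).
\]
The map $\phi_{x_i}$ is local of bidegree $(0,-2k_{i-1})$. By (B$_{i-1}$), the first term is $r_x$ plus terms of the allowed kind. For $s\neq x_i$ we have
\[
\gr_{t_0}(\phi_s\rho_{i-1})\geq Q_i(x)-q_i(s)-k_i-2\geq-N_{i-1}.
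\]
By (A$_{i-1}$), the corresponding term is a combination of classes $r_y$ with $y_i=s$ and $Q_i(y)\geq Q_i(x)-k_i-2i$. Since $k_i+2i=\delta+2n$, this proves (B$_i$).

Take $K=K^n$. By \eqref{eq:gap}, all the classes $r_y$ allowed in (B$_n$) vanish. Hence $e(r)=r$.
\end{proof}

\subsection{Taut foliations}
\begin{proof}[Proof of Proposition \ref{prop:taut}]
We follow \cite[Section 4]{OSgenus}, keeping track of handles. By \cite{ET}, and by \cite{Bowden,KR} in low regularity, $M\times[0,1]$ has a symplectic form that weakly fills contact structures on its two boundary components. Eliashberg \cite{Eliashberg} caps off each component in two steps. First attach a two-handle along the connected binding of a supporting open book, with pages of genus $h\geq2$. The new boundary fibers over the circle. Then attach a Lefschetz fibration over the disk, given by any factorization of the required monodromy into positive Dehn twists on nonseparating curves.

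We append to both factorizations the relation $(a_1\cdots a_{2h})^{4h+2}=1$, where the $a_j$ are the twists on a standard chain of $2h$ curves. Each cap then contains the Milnor fiber of $z_1^2+z_2^{2h+1}+z_3^{4h+2}$, so it has $b_2^+>0$.

Let $X$ be the cap with $\d X=M$, and let $F$ be its closed fiber. Then $X$ is $F\times D^2$ with two-handles attached. Give $F$ a handle decomposition in which the $j$-th curve of the chain runs once over the $j$-th one-handle and over no other. The two-handles attached along the chain then cancel all the one-handles of $X$.

The union $Z$ of the two caps is a closed symplectic manifold, and the homology sphere $M$ is an admissible cut of $Z$. The mixed invariant of $Z$ in its canonical spin$^c$ structure $\mathfrak k$ is $\pm1$ \cite[Theorem 1.1]{OSsymplectic}. It is computed from $F_{X,\mathfrak k|_X}(1)$, which is therefore nonzero over $\F$.
\end{proof}

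\begin{proof}[Proof of Theorem \ref{thm:main}]
The ring $\cR_V=\bigcup_\delta R_\delta$ has its monomials totally ordered by divisibility. So over $\cR_V$ any knot complex splits off a free summand of rank one that carries $H_*(\bar C)$. The change of basis involves finitely many monomials, so the splitting exists over $R_\delta$ for all large $\delta$. For such $\delta$ we say that the complex is \emph{split over $R_\delta$}. Duals and tensor products of complexes split over $R_\delta$ are split over $R_\delta$.

Choose $\delta_a\to\infty$ and $K_a\subset M$ inductively. Take $\delta_a$ so large that the complexes of $K_1,\dots,K_{a-1}$ are split over $R_{\delta_a}$, and let $K_a$ be given by Theorem \ref{thm:rigid} for $\delta=\delta_a$. Put $C=\CFK(M,K_a)\otimes R_{\delta_a}$. By Theorem \ref{thm:rigid}, and multiplying by a power of $V$ if necessary, we have the following.
\begin{enumerate}
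\item[$(\dagger)$] No local self-map of $C$ of bidegree $(0,-2k)$ with $k\leq\delta_a$ factors through $\F[U]$, up to homotopy, after setting $V=1$.
\end{enumerate}
Indeed, such a map would kill the torsion class $r$.

(1) A PL surface of genus $g$ gives a genus $g$ cobordism from $(Y,K_a)$ to some $(S^3,J)$ inside a homology cobordism \cite{HSZ}. We obtain a local self-map of $C$ of bidegree $(0,-4g)$ that factors through the complex of $J$. At $V=1$ it factors through $\CF^-(S^3)\simeq\F[U]$. By $(\dagger)$ we have $2g>\delta_a$.

(2) Suppose that for some $m\geq1$ the class $mK_a$ is a combination of $K_1,\dots,K_{a-1}$ in $\CZhat/\CZ$. Up to a shift, $C^{\otimes m}$ is then locally equivalent over $R_{\delta_a}$ to the tensor product of a split complex with the complex of a knot in $S^3$. So there is a local self-map $e$ of $C^{\otimes m}$, of bidegree $(0,0)$, that factors through $\F[U]$ at $V=1$. For $m=1$ this contradicts $(\dagger)$.

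(3) It suffices to reach a contradiction for every $m\geq1$. Let $D$ be a minimal model of $\CF^-(M)$, shifted so that $d(M)=0$. It is the sum of $\F[U]$ and of pieces $\d z=U^jz'$ with $j\geq1$. By hypothesis $\deg z'\leq0$, so all generators of $D$, and hence of $D^{\otimes m}$, have degree at most $0$. At $V=1$ we have $e\simeq\alpha\beta$, for chain maps
\[
\beta\colon D^{\otimes m}\to\F[U],\qquad\alpha\colon\F[U]\to D^{\otimes m}
\]
that are isomorphisms on homology after inverting $U$. Their degrees are nonpositive and sum to zero, so both are zero.

We claim that such a map $\beta$ is unique up to homotopy. Decompose $D^{\otimes m}$ into $\F[U]$ and pieces $\d z=U^jz'$. The map $\beta$ is the identity on the first summand and kills each $z'$. If $\beta(z)=U^i$, then $\deg z'=2j-2i-1\leq0$. Hence $j\leq i$, and a homotopy removes this term. This proves the claim. It follows that $\beta\simeq\beta_0^{\otimes m}$, where $\beta_0\colon D\to\F[U]$ is the projection.

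Let $E=C^{\otimes(m-1)}$, and let $e'$ be the partial trace of $e$, namely the composition
\[
C\longrightarrow C\otimes E\otimes E^\vee\xrightarrow{\ e\otimes1\ }C\otimes E\otimes E^\vee\longrightarrow C
\]
of the coevaluation, $e\otimes 1$ and the evaluation. Partial traces respect homotopies, homotopy equivalences and base change. Setting $U=V=1$ shows that $e'$ is local. Setting only $V=1$ gives
\[
e'\simeq\big(1\otimes\beta_0^{\otimes(m-1)}\big)\circ\alpha\circ\beta_0,
\]
which factors through $\F[U]$. This contradicts $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seifert}]
The Poincar\'e sphere does not bound a homology ball, so $Y$ has a cooriented taut foliation \cite{BB}. The conclusion does not depend on the orientation, so we may assume that $Y$ bounds a negative definite plumbing. Then $\HF^-(Y)$ is generated by the leaves of a graded root \cite{OSplumbed,Nemethi}. Each leaf is non-torsion and so has degree at most $d(Y)$. Now apply Theorem \ref{thm:main}.
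\end{proof}

\section{Summands from cables of the meridian}\label{sec:cables}

\subsection{Preliminaries on the homomorphisms $\varphi_{i,j}$}
Let $\cR_V$ be as above, and define $\cR_U$ by exchanging $U$ and $V$. Over either ring, a knot complex is the direct sum of one free generator, the \emph{tower}, and of pieces $\d z=\lambda z'$. We discard the pieces with $\lambda=1$, and call the others \emph{bars} of \emph{length} $\lambda$. The lengths of the bars, and the bigradings of their ends and of the tower, are homotopy invariants.

By \cite[Theorems 1.1 and 1.3, Sections 6--8]{DHST}, the knot complex over the ring $\mathbb X$ built from $\cR_U$ and $\cR_V$ has a standard complex as a direct summand. In our terms, this is a sequence of generators that runs from one tower to the other. Consecutive generators are the ends of bars, alternately over $\cR_U$ and $\cR_V$, and no bar is used twice. Up to an overall sign, $\varphi_{i,j}$ is a signed count of the $\cR_V$-bars of length $V^iU^j$ in this sequence. For $j>0$ it defines a homomorphism $\CZhat/\CZ\to\Z$. On any one class, only finitely many of the $\varphi_{i,j}$ are nonzero.

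\subsection{Computation}
Let $J\subset S^3$ have $\tau(J)=g(J)=g\geq2$, and let $m\geq10g$. By \cite[Theorem 1.9]{ZhouCone}, as recalled in \cite[Section 2.1]{Zhou}, the complex of $\mu_{m,1}$ is the mapping cone $\cX$ of
\[
\bigoplus_{s=-g+1}^{g+m-1}A_s\longrightarrow\bigoplus_{s=-g}^{g+m-1}B_s,\qquad v_s\colon A_s\to B_s,\quad h_s\colon A_s\to B_{s-1}.
\]
In this section $A_s$ and $B_s$ are copies of a reduced model of $\CFK^\infty(J)$. The map $v_s$ is the identity and $h_s$ is the flip map. Up to a common additive constant in $\JJ$, the two filtrations are
\begin{align*}
\II&=\max\{i,j-s\},&\JJ&=\max\{i-m,j-s\}-ms&&\text{on }A_s,\\
\II&=i,&\JJ&=i-m-ms&&\text{on }B_s.
\end{align*}
We view $\cX$ as a complex over $\F[U,V]$, where the exponents of $U$ and $V$ record the drops in $\II$ and $\JJ$. The Alexander grading of a generator is $\JJ-\II$.

Replace each $B_s$ by a single generator $\beta_s$, which has Alexander grading $-m(s+1)$. The generators of $A_s$ have Alexander grading at most $-ms$. For $s\leq g-1$ they have Alexander grading at least $-ms-2g$, and so $v_s$ is divisible by $V^{m-2g}$.

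Call a generator \emph{low} if its Alexander grading is at most $-mg$, and \emph{high} otherwise. The low generators are those of $A_s$ for $s\geq g$, together with $\beta_s$ for $s\geq g-1$. The only part of the differential that joins high to low generators is $v_{g-1}$.

\begin{lemma}\label{le:RU}
Over $\cR_U$, the tower is low, and no bar joins a high generator to a low one.
\end{lemma}

\begin{proof}
Modulo $V$, the high generators span the direct summand formed by the cones of the $h_s$ with $s\leq g-1$. For these $s$, the filtration $\JJ$ on $A_s$ is $j$ up to a constant. So $h_s$ becomes a quasi-isomorphism when $V=0$ and $U=1$. It follows that the high generators are paired with one another, by bars whose lengths are powers of $U$.
\end{proof}

\begin{lemma}\label{le:RV}
Over $\cR_V$, the tower is high, and exactly one bar joins a high generator to a low one. It has length $\lambda=UV^k$ with $m-2g<k\leq m+1$, and no other bar has this length.
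\end{lemma}

\begin{proof}
Setting $V=1$ in $A_{g-1}$ gives the usual large surgery complex of $J$. This is a subcomplex of $\CF^-(S^3)$ whose quotient is annihilated by $U$. So $U$ annihilates the torsion in its homology. Since $\tau(J)=g$, the map $\hat v_{g-1}$ vanishes on homology, and the usual invariants of $J$ are $V_{g-1}=1$ and $H_{g-1}=g$.

Decompose $A_{g-1}$ over $\cR_V$ into a tower $\theta$ and bars $\d z=U^jV^iz'$. Then $j\leq1$ and $i-j\leq2g$. The map $v_{g-1}$ kills $z'$, and it lowers the Alexander grading of $z$ by at least $m-2g$. If $j=1$, then $v_{g-1}(z)$ is divisible by $U$, because $\hat v_{g-1}=0$. For either value of $j$ it follows that $U^jV^i$ divides $v_{g-1}(z)$. After a homotopy, we may thus assume that $v_{g-1}$ kills all the bars. Moreover
\[
v_{g-1}(\theta)=\lambda\beta_{g-1},
\]
with $\lambda$ as in the statement. Since $H_{g-1}\geq2$, the element $h_{g-1}(\theta)$ is divisible by $\lambda$.

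Next consider the subcomplex of low generators. For $s\geq g$, the map $v_s$ is a quasi-isomorphism when $U=0$ and $V=1$. So the quotient of this subcomplex by $\beta_{g-1}$ is a sum of bars whose lengths are powers of $V$. Modulo $U$, the map $h_g$ could be nonzero only on generators of $\CFK^\infty(J)$ in Alexander grading $g$. These are null-homologous cycles in the horizontal complex, since $\tau(J)>-g$. Hence $h_g$ is divisible by $U$, and thus by every power of $V$. The low subcomplex is therefore the direct sum of $\langle\beta_{g-1}\rangle$ and these bars.

Now replace $\beta_{g-1}$ by $\lambda^{-1}\d\theta$. This splits off a bar of length $\lambda$. What remains is the sum of the low bars just found and a complex $\cX'$ spanned by high generators. This proves everything except that $\cX'$ has no bar of length $\lambda$.

For $s<g-1$, the identity of $\CFK^\infty(J)$ induces a chain map $f_s\colon A_s\to A_{g-1}$, and
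\[
v_s=V^{g-1-s}\,v_{g-1}f_s .
\]
So $v_s$ is homotopic to a multiple of $V\lambda$. Modulo $V\lambda$, the complex $\cX'$ is then a direct sum of complexes, each supported in an interval of Alexander gradings of length $2g$. A bar of length $\lambda$ would survive modulo $V\lambda$, and the Alexander gradings of its ends would differ by $k-1>2g$. Hence there is no such bar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summand}]
As in \cite[Section 2]{Zhou}, the summand $A$ contributes an acyclic summand to the mapping cone. So the values of $\varphi_{i,j}$ on $(Y,\mu_{m,1})$ agree with those on $(S^3_{-1}(J'),\mu_{m,1})$.

By Lemmas \ref{le:RU} and \ref{le:RV}, the standard complex runs from a low generator to a high one. It must therefore contain the unique bar that joins the two kinds of generators. No other $\cR_V$-bar has the same length, so
\[
\varphi_{k(m),1}(Y,\mu_{m,1})=\pm1\qquad\text{for some }k(m)>m-2g(J').
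\]
Choose $m_1<m_2<\cdots$ growing so fast that $\varphi_{k(m_a),1}$ vanishes on $\mu_{m_b,1}$ whenever $b<a$. The homomorphism
\[
\bigoplus_a\varphi_{k(m_a),1}\colon\CZhat/\CZ\longrightarrow\bigoplus_a\Z
\]
is triangular on the classes $(Y,\mu_{m_a,1})$, with diagonal entries $\pm1$. It maps the subgroup that they generate isomorphically onto $\bigoplus_a\Z$, so this subgroup is a summand.
\end{proof}

\begin{thebibliography}{DHST}

\bibitem[Akb]{Akbulut} S. Akbulut, \emph{A solution to a conjecture of Zeeman}, Topology \textbf{30} (1991).

\bibitem[AE]{AE} A. Alishahi and E. Eftekhary, \emph{Knot Floer homology and the unknotting number}, Geom. Topol. \textbf{24} (2020).

\bibitem[BB]{BB} M. Boileau and S. Boyer, \emph{Graph manifold $\Z$-homology 3-spheres and taut foliations}, J. Topol. \textbf{8} (2015).

\bibitem[Bow]{Bowden} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016).

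\bibitem[BGW]{BGW} S. Boyer, C. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013).

\bibitem[DHST]{DHST} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{Homology concordance and knot Floer homology}, arXiv:2110.14803.

\bibitem[Eli]{Eliashberg} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004).

\bibitem[ET]{ET} Y. Eliashberg and W. Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem[HL]{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, arXiv:1901.02488.

\bibitem[HLL]{HLL} J. Hom, A. S. Levine and T. Lidman, \emph{Knot concordance in homology cobordisms}, arXiv:1801.07770.

\bibitem[HSZ]{HSZ} J. Hom, M. Stoffregen and H. Zhou, \emph{PL-genus of surfaces in homology balls}, arXiv:2301.04729.

\bibitem[Juh]{Juhasz} A. Juh\'asz, \emph{A survey of Heegaard Floer homology}, New ideas in low dimensional topology, World Scientific, 2015.

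\bibitem[JMZ]{JMZ} A. Juh\'asz, M. Miller and I. Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, arXiv:1904.02735.

\bibitem[KR]{KR} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017).

\bibitem[KL]{KL} S.-G. Kim and C. Livingston, \emph{Secondary Upsilon invariants of knots}, Q. J. Math. \textbf{69} (2018).

\bibitem[Lev]{Levine} A. S. Levine, \emph{Nonsurjective satellite operators and piecewise-linear concordance}, Forum Math. Sigma \textbf{4} (2016).

\bibitem[MO]{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem[N\'em]{Nemethi} A. N\'emethi, \emph{On the Ozsv\'ath-Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005).

\bibitem[OSS]{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017).

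\bibitem[OS1]{OSplumbed} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003).

\bibitem[OS2]{OSgenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem[OS3]{OSsymplectic} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004).

\bibitem[OS4]{OStriangles} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

\bibitem[OS5]{OSinteger} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[OS6]{OSlinks} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008).

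\bibitem[Ze1]{ZemkeGr} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, arXiv:1701.03454.

\bibitem[Ze2]{ZemkeSum} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. \textbf{119} (2019).

\bibitem[Ze3]{ZemkeSurgery} I. Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\bibitem[Zha]{Zhang} C. Zhang, \emph{Cabling formula and colored knot Floer homology}, arXiv:2610.09201.

\bibitem[Zh1]{ZhouRank} H. Zhou, \emph{Homology concordance and an infinite rank free subgroup}, arXiv:2009.05145.

\bibitem[Zh2]{ZhouCone} H. Zhou, \emph{A filtered mapping cone formula for cables of the knot meridian}, preprint, 2022.

\bibitem[Zh3]{Zhou} H. Zhou, \emph{On homology concordance in contractible manifolds and two bridge links}, arXiv:2306.11001.

\end{thebibliography}

\end{document}
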